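\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{Remark}
\newenvironment{remark}{\par\medskip\refstepcounter{Remark}\noindent{\sc Remark} \arabic{Remark}: }{\par\medskip}
\newcommand\proof{\noindent{\sc Proof. }}
\newcommand\qed{\hfill\rule{1.2mm}{2.8mm}\par\medskip}
\newcommand\bfe{{\bf e}}\newcommand\bfu{{\bf u}}\newcommand\bfv{{\bf v}}
\newcommand\bfw{{\bf w}}\newcommand\bfx{{\bf x}}\newcommand\bfy{{\bf y}}
\newcommand\bfz{{\bf z}}
\newcommand\Ex{{\mathbb E}}
\newcommand\Cp{{\sf C}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact and improved exponents for erasure/list decoding\\ of binary and spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
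For every binary symmetric channel and every Gaussian channel we determine the optimal trade-off between the erasure and undetected error exponents on an open set of rates and thresholds. We also show that, for list decoding at high rates, suitable binary linear codes and spherical codes exceed the exact random coding exponent.
\end{abstract}

\section{Introduction}

Two facts are at the core of the classical theory of error exponents: random codes attain a certain exponent, and above the critical rate no code does better. Forney \cite{for68} extended the first of them to decoders that may refuse to decide, or may put out a list. His bounds have since been studied from many sides. Blokh and Zyablov \cite{blo82} and Hof, Sason and Shamai \cite{hof10} treated linear codes, and Telatar and Gallager \cite{tel94} treated codes of fixed composition. Barg \cite{bar04}, whose paper is our starting point, gave geometric bounds for binary linear codes and for spherical codes. Following Merhav \cite{mer08}, the exponents of the random ensemble were found exactly by Somekh-Baruch and Merhav \cite{som11}; see Weinberger and Merhav \cite{wei17} for the list case. All of these are lower bounds on what the best code can do. Here we ask whether they are the truth.

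Let $C$ be a code of length $n$ with $M\ge e^{nR}$ equally likely words, used over a channel $W$. Logarithms are natural. A decoder puts out $\bfx\in C$ when the received vector lies in a set $Y_\bfx$. Let
\[
P_x=\frac1M\sum_{\bfx}W(Y_\bfx^c|\bfx),\qquad
P_e=\frac1M\sum_{\bfx}\sum_{\bfx'\ne\bfx}W(Y_\bfx|\bfx').
\]
For disjoint sets these are the probabilities of error-or-erasure and of undetected error. For overlapping sets they are the probability of a list error and the mean number of wrong words on the list. Given a real threshold $T$, let $E(R,T)$ be the supremum of
\[
\limsup_{n\to\infty}-\frac1n\ln\big(P_x+e^{nT}P_e\big)
\]
over all sequences of codes and decoders. Thus $E(R,T)$ is the best exponent $E_x$ of $P_x$ that can be combined with the exponent $E_e=E_x+T$ of $P_e$. For a given code the minimum of $P_x+e^{nT}P_e$ is
\[
J(C,T)=\frac1M\sum_\bfx\int\min\Big\{W(\bfy|\bfx),\ e^{nT}\sum_{\bfx'\ne\bfx}W(\bfy|\bfx')\Big\}d\bfy .
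\]
It is attained by Forney's rule, which is an erasure decoder for $T>0$ and a list decoder for $T<0$. Let $\Pi(C,T)$ be the probability that some word $\bfx'$ other than the transmitted word $\bfx$ satisfies $e^{nT}W(\bfy|\bfx')\ge W(\bfy|\bfx)$. Clearly
\begin{equation}\label{eq:JPi}
J(C,T)\ge e^{-n\eta}\,\Pi(C,T+\eta)\qquad(\eta\ge0).
\end{equation}

We write $F(R,T)$ for the random coding exponent. As a function of $R$ it has a straight-line part and a high-rate part. For $T=0$ the equality $E=F$ on a piece of the straight line is due to Barg and McGregor \cite{bar05}, under restrictions on the noise; see Burnashev \cite{bur07,bur15} for extensions. For $T>0$ there are outer bounds that also cover codes with feedback \cite{nak12}. To our knowledge, however, no positive value of $E(R,T)$ with $R>0$ and $T>0$ has been determined for either of our two channels. We prove the following.
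\begin{itemize}
\item $E=F$ on an open set of pairs $(R,T)$ with $T>0$, for every binary symmetric channel and every Gaussian channel. For very noisy channels this set fills almost all of the straight-line region.
\item For the Gaussian channel at high rates and small $T>0$, we have $0\le E-F=O(T^3\ln^2T)$.
\item For both channels at high rates and $T<0$, we have $E>F$.
\end{itemize}
Whether $E=F$ exactly at high rates for $T>0$ remains open.

Our upper bounds combine an estimate of the distance distribution with a second moment inequality, as was done for $T=0$ in \cite{lit99,ash00,bar05}. We apply both tools to the code points on a small sphere, in the manner of Elias and Bassalygo. The new element is the choice of the center of this sphere. It is correlated with the channel noise in such a way that nothing is lost in the exponent, although the transmitted word and its competitor lie at different distances from the received vector. The lower bounds come from a small perturbation of high degree of the input distribution. That block distributions can beat single-letter ones is known for mismatched and zero-undetected-error decoding \cite{csi95,ahl96}.

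Sect.~\ref{sect:bin} states the binary results, whose proofs are in the Appendix. Sect.~\ref{sect:rbin} gives an explicit test for equality and the consequences for the decoder of \cite{bar04}. Sect.~\ref{sect:sph} treats spherical codes and contains the lemmas common to both cases. Sect.~\ref{sect:rsph} deals with decoding by an angular margin.

\section{The binary case}\label{sect:bin}

Consider the binary symmetric channel with crossover probability $p\in(0,1/2)$. Let $h$ and $D$ be the binary entropy and divergence, and put
\[
\nu=\ln\frac{1-p}p,\qquad \Cp=\ln2-h(p),\qquad \delta=h^{-1}(\ln2-R),\qquad T=2\nu\tau .
\]
Then $\Pi(C,T)$ is the probability that $d(\bfx',\bfy)-d(\bfx,\bfy)\le2\tau n$ for some $\bfx'\neq\bfx$, where $d$ is the Hamming distance.

For $2|\tau|<1/2-p$ let $r_0$ be the root of $h'(r_0-2\tau)+h'(r_0)=\nu$. Both $r_0$ and $r_0-2\tau$ lie in $(p,1/2)$. Define
\begin{gather*}
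r=\min(\delta,r_0),\qquad \rho=r-2\tau,\qquad \Delta=\ln2-h(r)-R,\\
s=1-\frac{h'(\rho)}\nu,\qquad \lambda=\frac{s\nu}{h'(r)},\qquad
F(R,T)=D(\rho\|p)+\Delta .
\end{gather*}
Call $(R,T)$ {\em admissible} if $R>0$, $2|\tau|<1/2-p$ and $\min(\rho,r)>p$. Then $0<s<\lambda\le1$. On the {\em straight-line part} we have $r=r_0$ and $\lambda=1$, and $\Delta$ is the distance from $R$ to the critical rate $\ln2-h(r_0)$. On the {\em high-rate part} we have $r=\delta<r_0$, $\lambda<1$ and $\Delta=0$.

\begin{theorem}\label{thm:forney} {\rm\cite{for68}}
For admissible pairs, $E(R,T)\ge F(R,T)$.
\end{theorem}

The function $F$ is the exact exponent of the uniform random ensemble \cite{som11,wei17}. For $T\ge0$, cases (b) and (c) of the bounds $M_-$ and $M_+$ of \cite[Thm.~2]{bar04} are the straight-line and high-rate expressions for $F(R,T)$ and $F(R,-T)$, respectively. On the straight line $F(R,-T)=F(R,T)+T$.

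Our result for binary codes is as follows.

\begin{theorem}\label{thm:bin} Let $(R,T)$ be admissible.

{\rm(i)} For every $p$ and every $0<c<4\sqrt p/(\sqrt{1-p}-\sqrt p)$ there is $\Delta_0>0$ such that
\[
E(R,T)=F(R,T)\qquad\text{whenever }\ 0<\Delta\le\Delta_0,\quad 0\le T\le c\Delta .
\]

{\rm(ii)} For every $\eta>0$ there is $p_0<1/2$ such that for $p>p_0$
\[
E(R,T)=F(R,T)\qquad\text{whenever }\ T\ge0,\quad \min(R,\Delta)\ge\eta\,\Cp .
\]

{\rm(iii)} Let $T<0$ and $\lambda<1$. Then there are linear codes showing that
\[
E(R,T)\ge F(R,T)+\frac{\lambda(1-\lambda)}{4j}(1-2\delta)^{2j}>F(R,T).
\]
Here $j$ is any positive integer so large that $R<(1-1/j)\ln2$ and
$\big(\frac{1-2\rho}{1-2\delta}\big)^j\le\lambda(1-\lambda)/4$.
\end{theorem}

\begin{remark}
The upper bounds in (i) and (ii) hold for all codes, linear or not, and for all decoders. Some lower limit on $R$ is necessary, since expurgation improves on $F$ at low rates.
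\end{remark}

\begin{remark}
The gain in (iii) is numerically very small, but it is present throughout the high-rate part. This includes small $|T|$, where $F+T>0$ and the mean number of wrong words on the list is exponentially small. Since $\Pi\le J$, part (iii) also improves the exponent of the event estimated by case (c) of $M_+$ in \cite{bar04}.
\end{remark}

\section{Related results: The binary case}\label{sect:rbin}

1. Parts (i) and (ii) of Theorem \ref{thm:bin} follow from an explicit test. Let $T\ge0$ and $\Delta>0$. Choose $\sigma\in(\delta,1/2)$ and put
\begin{gather*}
R_1=R-\ln2+h(\sigma),\qquad \alpha=\frac{\sigma-r}{1-2r},\qquad \xi=2h'(r),\\
\omega_0=\rho+r-2\rho r,\qquad \omega_2=2\sigma(1-\sigma),\qquad q_0=1-\frac{\omega_0}{\omega_2},\\
\gamma=\frac12\ln\Big(1+\frac{2(\omega_2-\omega_0)}{\omega_0^2}\Big),\qquad
\kappa=\gamma(\omega_2-\omega_0),\qquad \omega_1=\omega_0-\frac{2R_1}\gamma,\\
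\pi_0=\frac{2(1-r)(r\alpha-\tau)}{\omega_0},\qquad \pi_1=\pi_0+\frac{2\tau}{\omega_0}.
\end{gather*}
Note that $\omega_1<\omega_0<\omega_2$. Finally let $B=\min\{B(\pi_0,-\xi),B(\pi_1,\xi)\}$, where
\[
B(\pi,\xi)=\frac12\ln\frac{1-\pi+\pi e^\xi}{(1-\pi+\pi e^{\xi/2})^2}
=\frac12\ln\Big(1+\frac{\pi(1-\pi)(e^{\xi/2}-1)^2}{(1-\pi+\pi e^{\xi/2})^2}\Big).
\]

\begin{proposition}\label{prop:test}
Suppose that $\pi_0>0$, $\omega_1>0$, $\pi_0+2\tau/\omega_1<1$, and
\begin{gather}
q_0^2+\kappa\ln(1/q_0)<R_1\le\omega_1B-2\kappa,\label{eq:test1}\\
4\tau^2(\omega_2-\omega_1)\le\gamma\,\omega_1\omega_0^2\,\pi_1(1-\pi_1).\label{eq:test2}
\end{gather}
Then every code of rate at least $R$ has $\Pi(C,T)\ge e^{-nF(R,T)-o(n)}$, and so $E(R,T)=F(R,T)$.
\end{proposition}

The proof is in the Appendix. As an example take $p=0.4$ and $\tau=0.01$, for which the critical rate is about $0.0033$. For $R=0.0015$ and $\sigma=0.4765$ the three members of (\ref{eq:test1}) are about $3.4$, $4.0$ and $6.9$ times $10^{-4}$, and the two sides of (\ref{eq:test2}) are about $0.2$ and $2.9$ times $10^{-4}$. So equality can hold at less than half the critical rate.

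\medskip
2. The decoder $\psi_t$ of \cite{bar04} puts out a word if it is closer to $\bfy$ than every other word by at least $2t=2\tau n$. In our region the two bounds $M_\pm$ given there cannot be improved, even by changing the decoder.

\begin{proposition}
Let $(R,T)$ be an interior point of one of the regions in Theorem {\rm\ref{thm:bin}(i),(ii)}. The best exponent of $P_x$ under $\psi_t$ equals $F=F(R,T)$. If any sequence of codes and decoders has exponents $E_x\ge F$ and $E_e\ge F+T$, then both inequalities are equalities.
\end{proposition}

\proof Under $\psi_t$ we have $\Pi(C,T')\le P_x\le\Pi(C,T)\le J(C,T)$ for all $T'<T$. The Appendix shows that Proposition \ref{prop:test} applies throughout both regions. Letting $T'\uparrow T$ and using Theorem \ref{thm:forney}, we get the first claim. Next, $\partial F/\partial T=-s\in(-1,0)$. If $E_e>F+T$, then $\min(E_x,E_e-T')>F(R,T')$ for $T'$ slightly above $T$. If $E_x>F$, the same is true for $T'$ slightly below $T$. Either case contradicts $E(R,T')=F(R,T')$. \qed

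\section{Spherical codes}\label{sect:sph}

Now the code lies on the sphere of radius $\sqrt{An}$ in ${\mathbb R}^n$, and the noise coordinates are independent standard Gaussian variables. Put $\Cp=\frac12\ln(1+A)$, $\theta_s=\arcsin e^{-R}$ and
\[
S(g,\rho)=\tfrac12(g^2+A-1)-g\sqrt A\cos\rho-\ln(g\sin\rho).
\]
Polar coordinates show that the event
\begin{equation}\label{eq:polar}
\|\bfy\|/\sqrt n\in[g,g+1/n],\qquad \angle(\bfx,\bfy)\in[\rho,\rho+1/n]
\end{equation}
has probability $e^{-nS(g,\rho)+o(n)}$. The direction of the part of $\bfy$ orthogonal to $\bfx$ is uniform and independent of this event. Shannon's sphere packing exponent is $E_{sp}(\rho)=\min_gS(g,\rho)$, and his critical angle $\theta_c$ is the root of $E_{sp}'(\rho)=\cot\rho$. A cap of angle $r\le\pi/2$ has normalized area $(\sin r)^ne^{o(n)}$, uniformly for $r$ bounded away from zero \cite{sha59}.

Consequently, for independent uniform code points the mean of $\Pi(C,T)$ has exponent
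\[
F(R,T)=\min\big\{S(g,\rho)+[-\ln\sin r-R]^+:\ g\sqrt A(\cos\rho-\cos r)\le T\big\}.
\]
This is the Gaussian counterpart of the formulas in \cite{som11,wei17}. Write
\[
a=\cos\rho,\qquad b=\cos r,\qquad G=g\sqrt A,\qquad \Delta=-\ln\sin r-R .
\]
The problem is convex in the variables $g^2,ga,gb$. We call $(R,T)$ {\em admissible} if $R>0$ and its Kuhn--Tucker conditions
\begin{equation}\label{eq:kkt}
\begin{gathered}
(1-s)G=\frac a{1-a^2},\qquad \frac s\lambda G=\frac b{1-b^2},\qquad g^2-1=(1-s)Ga+sGb,\\
T=G(a-b),\qquad \Delta\ge0,\qquad (1-\lambda)\Delta=0
\end{gathered}
\end{equation}
have a solution with $a,b\in(0,1)$ and $0<s\le\lambda\le1$. Then $F=S(g,\rho)+\Delta$. As before, $\lambda=1$ on the straight-line part, while $\lambda<1$ and $\Delta=0$ on the high-rate part. For $T=0$ and $0<R<\Cp$ the unique minimizer has $\rho=r=\min(\theta_s,\theta_c)$ and $s=\lambda/(1+\lambda)>0$. By continuity, all pairs near such a point are admissible.

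\begin{theorem}\label{thm:sph}
There are absolute constants $K,\eps_0>0$ such that the following holds for every $A>0$ and every admissible pair $(R,T)$.

{\rm(i)} Let $T\ge0$ and $\eps=T+\Delta$. If $0<\eps\le\eps_0$ and $R\ge K\eps^2\ln(1/\eps)$, then
\[
F(R,T)\le E(R,T)\le F(R,T)+\big[K\eps^3\ln^2(1/\eps)-\Delta\big]^+ .
\]

{\rm(ii)} If $T<0$ and $\lambda<1$, then $E(R,T)>F(R,T)$.
\end{theorem}

Thus, for fixed $A$ and small $T>0$, we have $E=F$ on an interval of rates whose length does not shrink with $T$ and which ends within $O(T^3\ln^2T)$ of the critical rate. At any fixed rate between the critical rate and capacity the gap is $O(T^3\ln^2T)$, so the linear and quadratic terms of $E(R,T)$ in $T$ are determined.

For weak signals, (i) covers all admissible $T\ge0$. Indeed, (\ref{eq:kkt}) gives $g\le\sqrt A+(1-a^2)^{-1/2}$, hence $b\le a\le A+\sqrt A$ and $\eps=O(A)$. So, as $A\to0$, equality holds on the whole straight-line part, except for intervals of rates of length $O(A^2\ln(1/A))$ at its two ends.

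We turn to the proof. The first three lemmas will also be used for binary codes.

\begin{lemma}\label{lem:forney} {\rm\cite{for68}}
Let the $M$ code words be pairwise independent copies of a random vector $\bfx$, and let $0<s\le\lambda\le1$. Then
\[
\Ex J(C,T)\le e^{nsT}M^\lambda\int\Ex\big[W(\bfy|\bfx)^{1-s}\big]\,\big(\Ex\, W(\bfy|\bfx)^{s/\lambda}\big)^\lambda d\bfy .
\]
\end{lemma}
\proof Use $\min(u,v)\le u^{1-s}v^s$ and $(\sum v_i)^s\le(\sum v_i^{s/\lambda})^\lambda$. Then apply Jensen's inequality conditionally on the transmitted word. \qed

\begin{lemma}\label{lem:union} {\rm\cite{chu52}}
If each of $m$ events has probability $P_1$, and any two of them occur together with probability at most $P_2$, then their union has probability at least $\frac12\min(mP_1,P_1^2/P_2)$.
\end{lemma}
\proof By the Cauchy--Schwarz inequality it is at least $(mP_1)^2/(mP_1+m^2P_2)$. \qed

The next lemma is a counting form of Sidelnikov's inequality \cite{sid74}.

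\begin{lemma}\label{lem:nbr}
Fix $q_0\in(0,1)$, $\kappa>0$, $I\ge0$ and $R_1>I+\kappa\ln(1/q_0)$. Let $\Omega_n$ be a set of unit vectors on which a compact group of orthogonal maps acts transitively. Suppose that the inner product $Q$ of two independent uniform points of $\Omega_n$ satisfies $\Pr(Q\ge q_0)\ge e^{-nI-o(n)}$. Then any family of $N\ge e^{nR_1-o(n)}$ points of $\Omega_n$ has a member whose inner products with at least
\[
\exp n\big(R_1-I-\kappa\ln(q/q_0)-o(1)\big)
\]
other members lie in one interval $[q,q+1/n]$. Here $q_\ast\le q\le1$, with $q_\ast=q_0e^{-1-I/\kappa}$.
\end{lemma}

\proof For every $k$,
\[
N^{-2}\sum_{\bfu,\bfu'}\ip\bfu{\bfu'}^k=\Big\|N^{-1}\sum_\bfu\bfu^{\otimes k}\Big\|^2\ge\Ex\, Q^k\ge0,
\]
because averaging over the group is an orthogonal projection. Take $k=2\lceil\kappa n/2\rceil$ and $\Phi(x)=x^k(x+1/n)$. Then
\[
N^{-2}\sum_{\bfu,\bfu'}\Phi(\ip\bfu{\bfu'})\ge\Sigma:=n^{-1}q_0^k\Pr(Q\ge q_0).
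\]
The diagonal contributes at most $2/N=o(\Sigma)$. For $x<q_\ast$ we have $\Phi(x)\le2q_\ast^k=o(\Sigma)$, since $\Phi\le0$ to the left of $-1/n$. Cover $[q_\ast,1]$ by at most $n$ intervals of length $1/n$. For some $\bfu$ and some interval $[q,q+1/n]$, the number $m$ of other members whose inner product with $\bfu$ lies in the interval satisfies $m\Phi(q+1/n)\ge N\Sigma/(2n)$. Finally, $\Phi(q+1/n)=O(q^k)$. \qed

The main step does not involve the channel. It says that, in a certain range, the caps around the other words of an arbitrary code cover a sphere around a code word at least as well as they do for a random code.

\begin{proposition}\label{prop:cover}
There are absolute constants $K_0,\eps_1>0$ with the following property. Let $0<\rho\le r<\pi/2$, let $a,b,\Delta$ be as above, and put
\[
\mu=\frac{b(a-b)}{1-b^2},\qquad \eps=\mu+\Delta,\qquad L=\ln(1/\eps).
\]
Assume that $0<\eps\le\eps_1$, $R\ge K_0\eps^2L$ and $\Delta\ge K_0\eps^3L^2$. Let $C$ be any set of at least $e^{nR}$ unit vectors in ${\mathbb R}^n$. Choose $\bfx$ uniformly in $C$, and choose $\bfy$ uniformly among the unit vectors at angle $\rho$ from $\bfx$. Then, with probability at least $e^{-n\Delta-o(n)}$, another point of $C$ lies within angle $r+2/n$ of $\bfy$.
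\end{proposition}

\proof We take $K_0>400$ large and $\eps_1$ small. Define $R_1,\beta,q_0,\alpha$ and $\sigma\in(r,\pi/2)$ by
\begin{gather*}
R_1=400\eps^2L,\qquad -\tfrac12\ln(1-\beta^2)=\Delta+R_1,\qquad \sin\sigma=e^{R_1-R},\\
q_0=\beta^2+(1-\beta^2)\mu,\qquad \alpha=q_0/\beta .
\end{gather*}
Then $\sin^2r=(1-\beta^2)\sin^2\sigma$, and
\begin{equation}\label{eq:sizes}
\Delta+R_1\le\beta^2\le2(\Delta+R_1),\qquad \eps/2\le q_0\le3\eps,\qquad \beta\le\alpha\le L^{-1/2}.
\end{equation}

{\em Step 1: the auxiliary center.} Given $\bfx$, choose $\bfw$ uniformly among the unit vectors with $\angle(\bfw,\bfx)\in[\sigma,\sigma+1/n]$. The {\em list} of $\bfw$ consists of all code points in this position relative to $\bfw$. Its size, averaged over the whole sphere, is $\bar m\ge e^{nR_1-o(n)}$. For $\bfx'$ in the list, let $\bfu'$ be its normalized projection on $\bfw^\perp$, and let $\bar\bfx'=\bfw\cos\sigma+\bfu'\sin\sigma$. Then $\angle(\bfx',\bar\bfx')\le1/n$. Define $\bfu$ and $\bar\bfx$ from $\bfx$ in the same way.

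Let $\bfe$ be a uniform unit vector orthogonal to $\bfw$ and $\bfu$, and set
\[
\bfv=\alpha\bfu+\sqrt{1-\alpha^2}\,\bfe,\qquad
\bar\bfy=b^{-1}(\bfw\cos\sigma+\beta\,\bfv\sin\sigma).
\]
Since $\cos^2\sigma+\beta^2\sin^2\sigma=b^2$, the vector $\bar\bfy$ has unit length and
\begin{equation}\label{eq:reduce}
\ip{\bar\bfx'}{\bar\bfy}=b+\frac{\beta\sin^2\sigma}b\big(\ip{\bfu'}\bfv-\beta\big).
\end{equation}
For $\bfx'=\bfx$ the right side is $b+\mu(1-b^2)/b=a$. So, moving $\bar\bfy$ by at most $1/n$ along the great circle through $\bfx$, we reach a point $\bfy$ at angle $\rho$ from $\bfx$. The construction commutes with the rotations that fix $\bfx$, hence $\bfy$ has the required uniform distribution. By (\ref{eq:reduce}), it is enough to bound from below the probability that $\ip{\bfu'}\bfv\ge\beta$ for some other member of the list.

{\em Step 2: one neighbor.} Let $\bfu'=q\bfu+\sqrt{1-q^2}\,\bfe'$, where $0\le q<1$ and $\bfe'\perp\bfu$. The event $\ip{\bfu'}\bfv\ge\beta$ is
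\[
\ip\bfe{\bfe'}\ge c(q):=\frac{\beta-\alpha q}{\sqrt{(1-\alpha^2)(1-q^2)}} .
\]
The function $c$ decreases because $\beta\le\alpha$, and $c(0)\le2\beta$. The event has probability $e^{n\phi(q)+o(n)}$, uniformly in $q$, where $\phi(q)=\frac12\ln(1-c(q)^2)$ for $q<\beta/\alpha$ and $\phi(q)=0$ otherwise. This remains true for $q=1$, when the event is certain. For $q<\beta/\alpha$, direct computation gives
\[
1-c(q)^2=\frac{(1-\alpha^2)(1-\beta^2)-(q-q_0)^2}{(1-\alpha^2)(1-q^2)},
\]
\[
\phi'(q)=\frac{(\beta-\alpha q)(\alpha-\beta q)}{(1-q^2)\big[(1-\alpha^2)(1-\beta^2)-(q-q_0)^2\big]} .
\]
Put $I=-\frac12\ln(1-q_0^2)$ and $\kappa=q_0\phi'(q_0)=q_0^2/(1-q_0^2)$. Then
\begin{equation}\label{eq:phi0}
\phi(q_0)=I-R_1-\Delta,\qquad I\le\kappa\le10\eps^2,\qquad \kappa\ln(1/q_0)\le20\eps^2L .
\end{equation}
With $q_2=4(q_0+2R_1/q_0)=O(\eps L)$, we claim that
\begin{align}
\phi(q)&\ge\phi(q_0)+\kappa\ln(q/q_0)&&(0<q\le1),\label{eq:tangent}\\
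\phi(q)&\ge-\Delta&&(q_2\le q\le1).\label{eq:close}
\end{align}
Let $q_1=\beta/(4\alpha)\le1/4$, and note that $q_0=4\alpha^2q_1\le q_1/2$. On $(0,q_1]$ we have $\beta-\alpha q\ge3\beta/4$ and $\alpha-\beta q\ge3\alpha/4$, and the square bracket lies in $[1/2,1]$. Hence, on this interval,
\[
\phi'(q)\ge\frac{q_0}2,\qquad
\frac d{dq}\ln\big(q\phi'(q)\big)\ge\frac1q-\frac1{3q}-\frac1{3q}-4q_0>0 .
\]
Thus $q\phi'(q)-\kappa$ changes sign from minus to plus at $q_0$, which proves (\ref{eq:tangent}) for $q\le q_1$. For $q\ge q_1$,
\[
\phi(q)-\phi(q_0)\ge q_0q_1/4=\beta^2/16\ge25\eps^2L\ge\kappa\ln(1/q_0),
\]
so (\ref{eq:tangent}) holds again. Now let $q\ge q_2$. If $q_2/4\le q_1$, then $\phi(q)\ge\phi(q_2/4)\ge\phi(q_0)+R_1\ge-\Delta$. Otherwise $q>\beta/\alpha$ and $\phi(q)=0$. This proves (\ref{eq:close}).

{\em Step 3: many neighbors.} Fix $\eta>0$. Call a member $\bfx$ of the list of $\bfw$ {\em safe} if the probability at the end of Step 1, conditioned on $\bfx$ and $\bfw$, is less than $e^{-n(\Delta+\eta)}$. We show that for large $n$ no list has $\bar m/2$ safe members. The pair $(\bfx,\bfw)$ is uniform among all pairs with $\bfx$ in the list of $\bfw$. It will follow that $\bfx$ is safe with probability at most $1/2$, which proves the proposition because $\eta$ is arbitrary.

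Suppose that, for infinitely many $n$, some list has at least $\bar m/2$ safe members. By (\ref{eq:close}), their projections have pairwise inner products below $q_2$. By (\ref{eq:phi0}), Lemma \ref{lem:nbr} applies to these projections on the unit sphere of $\bfw^\perp$. It gives a safe point, with projection $\bfu$, and $m$ safe neighbors whose inner products with $\bfu$ lie in $[q,q+1/n]$, where $q>0$. Let $c=c(q)$. Safety forces $c>0$. For each neighbor, the event $\ip\bfe{\bfe'}\ge c$ implies $\ip{\bfu'}\bfv\ge\beta$ and has probability $P_1=e^{n\phi(q)+o(n)}$. By the lemma, (\ref{eq:tangent}) and (\ref{eq:phi0}),
\[
mP_1\ge e^{n(R_1-I+\phi(q_0))-o(n)}=e^{-n\Delta-o(n)} .
\]
For two of the neighbors, $\ip{\bfe'}{\bfe''}\le q_2/(1-q_2^2)\le2q_2$. If both of their events occur, then $\ip\bfe{\bfe'+\bfe''}\ge2c$. Therefore we may take
\[
P_2=\Big(1-\frac{2c^2}{1+2q_2}\Big)^{n/2}e^{o(n)}
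\le\big[(1-c^2)^2(1+8c^2q_2)\big]^{n/2}e^{o(n)}\le P_1^2\,e^{4nc^2q_2+o(n)} .
\]
By (\ref{eq:sizes}), $4c^2q_2\le16\beta^2q_2\le K_1(\Delta+\eps^2L)\eps L$ with an absolute constant $K_1$. This is at most $\Delta$ once $K_0\ge2K_1$ and $K_1\eps L\le1/2$. By Lemma \ref{lem:union} the union of the $m$ events has probability at least $e^{-n\Delta-o(n)}$, which contradicts safety. \qed

\noindent{\sc Proof of Theorem \ref{thm:sph}.} {\em The upper bound.} Let $K=8K_0$, $\eps=T+\Delta$, $L=\ln(1/\eps)$, and
\[
\Delta'=\max(\Delta,K\eps^3L^2),\qquad R'=R+\Delta-\Delta'\le R .
\]
By (\ref{eq:kkt}), $\rho\le r$ and $\mu=sT/\lambda\le T$. For small $\eps_0$ we have $\mu+\Delta'\le2\eps\le\eps_1$ and $R'\ge4K_0\eps^2L$. The functions $x^2\ln(1/x)$ and $x^3\ln^2(1/x)$ increase near zero, so Proposition \ref{prop:cover} applies with $R',\Delta'$ in place of $R,\Delta$. Hence, given (\ref{eq:polar}), with probability at least $e^{-n\Delta'-o(n)}$ some $\bfx'\ne\bfx$ lies within angle $r+3/n$ of the received vector. For this word
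\[
\ln\frac{W(\bfy|\bfx)}{W(\bfy|\bfx')}=\ip\bfy{\bfx-\bfx'}\le nG(a-b)+O(1)=nT+O(1).
\]
Now (\ref{eq:JPi}) gives $E\le S(g,\rho)+\Delta'=F+\Delta'-\Delta$.

{\em The lower bounds.} Let $\varphi_v$ be the centered normal density of variance $v$, and write $\hat x=x/\sqrt A$, $\hat y=y/g$. Fix $j\ge3$. Let $H$ be a bounded nonzero function that is orthogonal in $L^2(\varphi_1)$ to all polynomials of degree less than $j$; a suitable step function exists by counting dimensions. For small $z\ge0$,
\[
P(x)=\varphi_A(x)(1+zH(\hat x))
\]
is a probability density with second moment $A$. Draw the code words independently from $P^n$ conditioned on $An-\sqrt n\le\|\bfx\|^2\le An$. One additional coordinate, ignored by the decoder, puts them on the sphere of radius $\sqrt{A(n+1)}$ and does not affect the exponents. By the central limit theorem, for every fixed real $k$ the conditioned density is at most
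\begin{equation}\label{eq:shell}
e^{o(n)}\prod_iP(x_i)e^{-k(\hat x_i^2-1)} .
\end{equation}
This way of handling the power constraint is Gallager's \cite{gal68}.

Let $\Psi_a(\hat x,\hat y)$ be the standard bivariate normal density with correlation $a$, divided by the product of its marginals. If $uG=a/(1-a^2)$, a comparison of quadratic forms shows that
\begin{multline*}
u\ln\frac{W(y|x)}{\varphi_{g^2}(y)}=\ln\Psi_a(\hat x,\hat y)+u(c_0+Ga)+\tfrac12\ln(1-a^2)\\
+k(\hat x^2-1)+\frac u2(Ga-g^2+1)(\hat y^2-1),
\end{multline*}
where $c_0=\ln g-\frac12(g^2+A-1)$ and $k=u(Ga-A)/2$. By (\ref{eq:kkt}) we can use this identity in Lemma \ref{lem:forney} with $(1-s,a)$ in the first factor and with $(s/\lambda,b)$ in the second. In each factor the term $k(\hat x^2-1)$ is removed by (\ref{eq:shell}). The terms in $\hat y^2-1$ cancel by the third equation of (\ref{eq:kkt}). The constants add up to $-S(g,\rho)-sT+\lambda\ln\sin r$. Since $\lambda\Delta=\Delta$, we obtain
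\[
\Ex J\le e^{-nF+o(n)}\,\Xi^n,\qquad
\Xi=\int(1+zN_aH)(1+zN_bH)^\lambda\varphi_1 .
\]
Here $N_a$ is the operator with kernel $\Psi_a$ on $L^2(\varphi_1)$. It does not increase the supremum norm, and it multiplies the $i$th Hermite polynomial by $a^i$.

With $z=0$ we get $E\ge F$ for all admissible pairs. If $H_i$ are the coefficients of $H$ in the orthonormal Hermite basis, then
\[
\Xi=1+z^2\lambda\sum_{i\ge j}H_i^2\,b^i\Big(a^i-\frac{1-\lambda}2\,b^i\Big)+O(z^3).
\]
In case (ii) we have $0<a<b$ and $\lambda<1$. Choose $j$ with $(a/b)^j<(1-\lambda)/2$. Then $\Xi<1$ for small $z>0$, and $E\ge F-\ln\Xi>F$. \qed

\section{Related results: Decoding with an angular margin}\label{sect:rsph}

For spherical codes, \cite{bar04} studies the decoder $\psi_\tau$ that puts out $\bfx$ when $\angle(\bfy,\bfx')-\angle(\bfy,\bfx)\ge2\tau$ for all $\bfx'\ne\bfx$. Let $E_x(R,A,\tau)$ be the best exponent of $P_x$ under this rule.

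\begin{proposition}\label{prop:angle}
Fix $A$ and $R<\Cp$ with $\theta_s<\theta_c$. For small $\tau>0$,
\[
E_{sp}(\theta_s-2\tau)\le E_x(R,A,\tau)\le E_{sp}(\theta_s-2\tau)+O(\tau^3\ln^2\tau).
\]
\end{proposition}

\proof For independent uniform code points, the union bound gives the exponent
\[
\min\big\{E_{sp}(\rho)-\ln\sin(\rho+2\tau)-R:\ \operatorname{arccot}\sqrt A\le\rho\le\theta_s-2\tau\big\}.
\]
We have $E_{sp}'(\rho)<\cot\rho$ on $[\operatorname{arccot}\sqrt A,\theta_s]$. So for small $\tau$ the minimum is at the right endpoint, which gives the lower bound.

For the upper bound take $r=\theta_s$ and $\rho=\theta_s-2\tau+\tau^4$, so that $\mu=O(\tau)$. Apply Proposition \ref{prop:cover} at rate $R-\Delta$, where $\Delta$ is a large constant multiple of $\tau^3\ln^2\tau$. Together with (\ref{eq:polar}) it shows that, with probability at least $e^{-n(E_{sp}(\rho)+\Delta)-o(n)}$, the angular margin is at most $2\tau-\tau^4+3/n<2\tau$. \qed

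\begin{remark}
This corrects one assertion of \cite[Thm.~5]{bar04}. At high rates the erasure bound stated there is $E_{sp}(\rho)$, and expanding the equation for $\rho$ gives
\[
\rho=\theta_s-\frac{2\tau\cos\theta_s}{\sqrt{1+\cos^2\theta_s}}+O(\tau^2).
\]
For small $\tau$ this exceeds the upper bound of Proposition \ref{prop:angle}. The reason is that the calculation in \cite{bar04} replaces the set $\{\bfy:\angle(\bfy,\bfx')-\angle(\bfy,\bfx)<2\tau\}$ by a half-space, which is smaller. It therefore describes a decoder different from $\psi_\tau$.
\end{remark}

\section*{Appendix}

{\sc A proof of Proposition \ref{prop:test}.} We follow the three steps of Proposition \ref{prop:cover}.

{\em Step 1: the auxiliary center.} Consider the binary channel that changes a 1 with probability $(r\alpha-\tau)/\rho$ and a 0 with probability $((1-r)\alpha+\tau)/(1-\rho)$. Both numbers lie in $(0,1/2)$, because $\pi_0>0$ and $\alpha<1/2$. Let $U$ be its output on input $Z$. We use two laws. Under $P$, the bit $Z$ has mean $p$. Under $P^\ast$, it has mean $\rho$, and we also define $V=Z\oplus Z'$, where $Z'$ is a bit of mean $r$ independent of $(Z,U)$.

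Under $P^\ast$ the bit $U\oplus Z$ has mean $\alpha$, the bit $V$ has mean $\omega_0$, and both $U$ and $U\oplus V$ have mean $r+(1-2r)\alpha=\sigma$. It follows that
\[
P^\ast(V=1,U=i)=\omega_0/2,\qquad P^\ast(Z\ne U|V=1,U=i)=\pi_i\qquad(i=0,1).
\]
The bits $U$ and $U\oplus V$ have correlation $q_0$. Their mutual information $I$ is at most their $\chi^2$-divergence from independence, so $I\le q_0^2$. The equation $h'(\rho)+h'(r)=\nu$ gives
\begin{equation}\label{eq:tilt}
P^\ast(z,u,v)=(1-\omega_0)P(z,u)\,e^{\xi v(z-1/2)} .
\end{equation}
Put $p_i=P(Z\ne U|U=i)$ and $\Lambda_i(x)=\ln\Ex_P[e^{x(Z-U)}|U=i]$. Summing (\ref{eq:tilt}) over $z$, we find
\[
\Lambda_0(\xi)+\Lambda_1(\xi)=\ln\frac{(\omega_0/2)^2}{(\sigma-\omega_0/2)(1-\sigma-\omega_0/2)}=-2\gamma .
\]
Also by (\ref{eq:tilt}), $\pi_i$ is obtained from $p_i$ by tilting with $e^{\xi(Z-U)}$. Hence $D(x\|p_i)=D(x\|\pi_i)+(-1)^i\xi x-\Lambda_i(\xi)$, and for $\omega\ge\omega_1$
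\begin{equation}\label{eq:pairs}
\frac\omega2\Big[D(\pi_0\|p_0)+D\Big(\pi_0+\frac{2\tau}\omega\Big\|p_1\Big)\Big]=-\ell(\omega)+\chi(\omega),
\end{equation}
where $\ell(\omega)=\xi\tau-\gamma\omega$ and $\chi(\omega)=\frac\omega2D(\pi_0+2\tau/\omega\,\|\,\pi_1)$. Note that $\chi(\omega_0)=0$.

Consider the divergence of $P^\ast$ from the product of $P$ and a uniform bit $V$. Expand it by the chain rule, first in the order $Z,V,U$ and then in the order $U,V,Z$. Given $V=0$ and $U$, the bit $Z$ has the same law under both measures. Therefore
\[
D(\rho\|p)+\ln2-h(r)=D(\sigma\|\tilde p)+\big(\ln2-h(\sigma)+I\big)-\ell(\omega_0),
\]
where $\tilde p=P(U=1)$. In other words,
\begin{equation}\label{eq:split}
F=D(\sigma\|\tilde p)-\ell^\ast,\qquad \ell^\ast:=\ell(\omega_0)+R_1-I .
\end{equation}

Let $\bfx$ be uniform in $C$, let $(\bfz,\bfu)$ have law $P^n$, and put $\bfy=\bfx\oplus\bfz$, $\bfw=\bfx\oplus\bfu$. Then $\bfy$ is the channel output. Condition on the event that $\bfu$ has weight $\lfloor\sigma n\rfloor$, which has probability $e^{-nD(\sigma\|\tilde p)+o(n)}$. The list of $\bfw$ consists of the code words at distance $\lfloor\sigma n\rfloor$ from $\bfw$. Its size, averaged over $\{0,1\}^n$, is $\bar m\ge e^{nR_1-o(n)}$. The pair $(\bfx,\bfw)$ is uniform among the pairs with $\bfx$ in the list of $\bfw$.

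Fix $\eta>0$. Call $\bfx$ safe for $\bfw$ if the event defining $\Pi(C,T)$ has conditional probability less than $e^{n(\ell^\ast-\eta)}$ given $(\bfx,\bfw)$. By (\ref{eq:split}), it suffices to show that for large $n$ no list has $\bar m/2$ safe members.

{\em Step 2: one neighbor.} Let $\bfx'$ be in the list, at distance $\omega n$ from $\bfx$. Exactly half of the coordinates $k$ at which the two words differ have $u_k=1$. Thus $d(\bfx',\bfy)-d(\bfx,\bfy)\le2\tau n$ is the event
\begin{equation}\label{eq:event}
\sum_{k:\,x_k\ne x_k'}(z_k-u_k)\ge-\tau n .
\end{equation}
Given $\bfu$, the $z_k$ are independent. By the usual estimate of binomial probabilities, (\ref{eq:event}) has probability $P_1=e^{-nf(\omega)+o(n)}$ uniformly in $\omega$, where
\[
f(\omega)=\frac\omega2\min\big\{D(a_0\|p_0)+D(a_1\|p_1):\ a_1-a_0\le2\tau/\omega\big\}.
\]
This function is nondecreasing. For $\omega_1\le\omega<\omega_2$ put $\zeta=(\omega_0-\omega)/(\omega_2-\omega_0)>-1$, so that $\ell(\omega)=\ell(\omega_0)+\kappa\zeta$. By (\ref{eq:pairs}), $-f\ge\ell-\chi$. The inequality $D(x\|y)\le(x-y)^2/(y(1-y))$ and (\ref{eq:test2}) give
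\[
\chi(\omega)\le\frac{2\tau^2(\omega_0-\omega)^2}{\omega\,\omega_0^2\,\pi_1(1-\pi_1)}
\le\frac{\gamma(\omega_0-\omega)^2}{2(\omega_2-\omega_1)}\le\frac{\kappa\zeta^2}{2(1+\zeta^+)} .
\]
Moreover, $\zeta-\ln(1+\zeta)\ge\zeta^2/(2(1+\zeta^+))$, and $\kappa\zeta=2R_1$ at $\omega=\omega_1$. We conclude that
\begin{align}
-f(\omega)&\ge\ell(\omega_0)+\kappa\ln(1+\zeta),\label{eq:b1}\\
-f(\omega_1)&\ge\ell(\omega_0)+R_1\ge\ell^\ast,\label{eq:b2}\\
-2f(\omega)-\ell(\omega)&\ge\ell(\omega_0)-2\kappa.\label{eq:b3}
\end{align}

{\em Step 3: many neighbors.} Suppose that, for infinitely many $n$, some list has at least $\bar m/2$ safe members. By (\ref{eq:b2}) and the monotonicity of $f$, their pairwise distances exceed $\omega_1n$. Regard $\bfx'\oplus\bfw$ as a real vector, subtract the mean of its coordinates, and normalize it. This maps the list into an orbit of the symmetric group, and the distance $\omega n$ becomes the inner product $1-\omega/\omega_2+O(1/n)=q_0(1+\zeta)+O(1/n)$. Counting words of a given joint type gives $\Pr(Q\ge q_0)\ge e^{-nI-o(n)}$.

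By the first inequality of (\ref{eq:test1}), Lemma \ref{lem:nbr} applies. An interval of inner products of length $1/n$ corresponds to boundedly many distances. So some safe word has
\[
m\ge\exp n\big(R_1-I-\kappa\ln(1+\zeta)-o(1)\big)
\]
safe neighbors at one distance $\omega n$, with $\omega_1<\omega<\omega_2$. By (\ref{eq:b1}), $mP_1\ge e^{n\ell^\ast-o(n)}$.

For two of these neighbors, add the two inequalities (\ref{eq:event}) and apply the Chernoff bound with parameter $\xi/2$. A coordinate with $u_k=i$ contributes $\Lambda_i(\xi)$ to the logarithm of the bound if it occurs in both sums. If it occurs in just one, it contributes
\[
\Lambda_i(\xi/2)=\tfrac12\Lambda_i(\xi)-B\big(\pi_i,(-1)^{i+1}\xi\big)\le\tfrac12\Lambda_i(\xi)-B .
\]
There are at least $\omega_1n$ coordinates of the latter kind. Hence we may take $P_2=e^{n(\ell(\omega)-\omega_1B)}$. By (\ref{eq:b3}) and the second inequality of (\ref{eq:test1}),
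\[
P_1^2/P_2\ge e^{n(\ell(\omega_0)-2\kappa+\omega_1B)-o(n)}\ge e^{n\ell^\ast-o(n)} .
\]
Lemma \ref{lem:union} now contradicts safety. This proves the bound on $\Pi$. The equality $E=F$ follows from (\ref{eq:JPi}) and Theorem \ref{thm:forney}. \qed

\noindent{\sc A proof of Theorem \ref{thm:bin}.} For (i) and (ii), choose $\sigma$ so that $R_1=\Delta^{3/2}$. Then $h(\sigma)-h(r)=\Delta+\Delta^{3/2}$. Below, $\asymp$ denotes equality up to bounded factors, which depend only on $p,c$ in (i) and only on $\eta$ in (ii). We use the identity
\[
2(\omega_2-\omega_0)=(1-2\rho)(1-2r)-(1-2\sigma)^2 .
\]

In case (i) let $\Delta\to0$. Then $r\to\sqrt p/(\sqrt p+\sqrt{1-p})$ and $h'(r)\to\nu/2$, so that
\[
2\nu r\alpha\sim\frac{4\sqrt p}{\sqrt{1-p}-\sqrt p}\,\Delta,\qquad\text{while}\quad 2\nu\tau\le c\Delta .
\]
Hence $\pi_0\asymp\pi_1\asymp\Delta$, $\xi\asymp1$ and $\tau=O(\Delta)$.

In case (ii) let $p\to1/2$. Then $R\asymp\Delta\asymp(1-2p)^2$, and
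\[
1-2\alpha=\frac{1-2\sigma}{1-2r}\sim\sqrt{\frac R{R+\Delta}} .
\]
So $\alpha$ stays in a compact subset of $(0,1/2)$. Also $\pi_i=\alpha+o(1)$, $\xi\asymp\sqrt\Delta$ and $\tau=O(\sqrt\Delta)$.

In both cases it follows that
\begin{gather*}
\omega_0\asymp1,\qquad \omega_2-\omega_0\asymp q_0\asymp\gamma\asymp B\asymp\Delta,\qquad \kappa\asymp\Delta^2,\\
\omega_2-\omega_1=O(\sqrt\Delta),\qquad \tau^2=O(\pi_1\Delta).
\end{gather*}
The three members of (\ref{eq:test1}) have orders $\Delta^2\ln(1/\Delta)$, $\Delta^{3/2}$ and $\Delta$. The left side of (\ref{eq:test2}) is $O(\pi_1\Delta^{3/2})$, and its right side has order $\pi_1\Delta$. Finally $\pi_0>0$, $\omega_1\sim\omega_0$ and $\pi_0+2\tau/\omega_1\le1/2+o(1)$. So Proposition \ref{prop:test} applies once $\Delta$ is small enough, which proves (i) and (ii).

For (iii), let $n$ be a multiple of $j$, and let $C_0$ be the direct product of $n/j$ even-weight codes of length $j$. Encode by a uniformly random affine map from $\{0,1\}^k$ to $C_0$, where $k=\lceil nR/\ln2\rceil$. The code words are uniform in $C_0$ and pairwise independent. Since $R<(1-1/j)\ln2$, the map is injective with probability tending to one. Translation does not change $J$, so for large $n$ some linear code has $J\le2\Ex J$.

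Let $W_x$ be the binary symmetric channel with crossover probability $x$, and let $Z_u=p^u+(1-p)^u$. By the definitions of $s$ and $\lambda$, for one letter we have $W^{1-s}=Z_{1-s}W_\rho$ and $W^{s/\lambda}=Z_{s/\lambda}W_r$, where
\begin{align*}
\ln Z_{1-s}&=h(\rho)+(1-s)(\ln(1-p)-\nu\rho),\\
\lambda\ln Z_{s/\lambda}&=\lambda h(r)+s(\ln(1-p)-\nu r).
\end{align*}
A uniform even-weight word of length $j$, sent over $W_x$, produces a given output with probability $2^{-j}(1\pm(1-2x)^j)$, according to the parity of the output. Put $a=(1-2\rho)^j$ and $b=(1-2r)^j$. Since $T=\nu(r-\rho)$ and $\lambda\Delta=\Delta$, Lemma \ref{lem:forney} gives
\[
\Ex J\le2e^{-nF}\,\Xi^{n/j},\qquad
\Xi=\tfrac12\big[(1+a)(1+b)^\lambda+(1-a)(1-b)^\lambda\big].
\]
(With $C_0=\{0,1\}^n$ the same computation has $\Xi=1$ and yields Theorem \ref{thm:forney}.) The binomial series gives $(1+b)^\lambda+(1-b)^\lambda\le2-\lambda(1-\lambda)b^2$. Also $(1+b)^\lambda-(1-b)^\lambda\le2b$. For $T<0$ and $\lambda<1$ we have $r=\delta<\rho<1/2$, and the choice of $j$ means that $0<a\le\lambda(1-\lambda)b/4$. Therefore
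\[
\Xi\le1-\frac{\lambda(1-\lambda)}2\,b^2+ab\le1-\frac{\lambda(1-\lambda)}4(1-2\delta)^{2j},
\]
and (iii) follows. \qed

\end{document}
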